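\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Finite-Window Encoding of Memoryless Sources:\\ An Arithmetic Large Deviations Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of turning one memoryless source exactly into another by a sliding-block code with a finite window is considered. Such a code cannot increase the guessing exponent, or the R\'enyi entropy of any real order. For rational letter probabilities, it is first observed that the code cannot increase certain further entropies, indexed by the primes $\ell$, which govern the joint large deviations of the information spectrum and its $\ell$-adic counterpart. It is then shown that, apart from a boundary case, there is no other obstruction: if the input source exceeds the output source by a positive margin in all these entropies, then an exact finite-window code exists. A single-letter formula for the rate of error-free fixed-length simulation follows. In particular, the number of exactly fair bits per letter that can be extracted at fixed length is determined for every rational memoryless source.
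\end{abstract}

\begin{IEEEkeywords}
Bernoulli shift, guessing, information spectrum, large deviations, R\'enyi entropy, sliding-block code.
\end{IEEEkeywords}

\section{Introduction}

Let $X=(X_t : t\in\mathbb{Z})$ be an independent and identically distributed (iid) sequence of letters from a finite alphabet, with probability mass function (pmf) $p$. A device that sees only the last $w+1$ letters must emit one letter at each time, by a rule that does not change with time. We want the emitted sequence to be exactly iid with a prescribed pmf $q$. For which $p$ and $q$ can this be done with some finite $w$? The question arises, for instance, when a biased source has to supply unbiased key symbols at a constant rate and with bounded delay. In ergodic theory it is the problem of continuous factor maps between Bernoulli shifts.

If the window may be unbounded, Shannon entropy settles the matter. Sinai \cite{Sinai} showed that a stationary code exists whenever $H(p)\ge H(q)$. When the inequality is strict, Keane \& Smorodinsky \cite{KS} found a {\em finitary} code, one whose window is random but almost surely finite, and Harvey, Holroyd, Peres \& Romik \cite{HHPR} found one whose window has exponential tails; see Serafin \cite{Serafin} for a survey. Much less is known about bounded windows. Tuncel \cite{Tuncel} and del Junco, Keane, Kitchens, Marcus \& Swanson \cite{JKKMS} showed that at equal entropies $q$ must be a permutation of $p$, and Gabor \cite{Gabor} recently extended this to windows with exponential tails. At unequal entropies one may of course merge letters. Boyle \& Tuncel \cite{BT} gave an example in which a code exists although $q$ is not obtained from $p$ by merging. We know of no general existence criterion.

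Necessary conditions come from guessing. Arikan \cite{Arikan} showed that the $\rho$th moment of the number of guesses needed to find an iid string grows with exponent $\rho H_{1/(1+\rho)}(p)$, where
\begin{equation}
\label{eqn:renyi}
H_\alpha(p)=\frac{1}{1-\alpha}\ln\sum_i p(i)^\alpha
\end{equation}
is the R\'enyi entropy. A finite-window code cannot make a source harder to guess, so it cannot increase this exponent. Hanawal \& Sundaresan \cite{HS} traced the guessing exponent to the large deviations of the {\em information spectrum} $-n^{-1}\ln p(X_1,\ldots,X_n)$, and asked whether finitary encodings of memoryless sources retain the large deviation property. We take up a question in the reverse direction: do large deviations determine which finite-window encodings exist?

Our contribution is to show that, for rational pmfs and outside a boundary case, they do, provided that the probability of a string is measured in every absolute value of the rational field. Each prime $\ell$ contributes an $\ell$-adic information spectrum and a family of R\'enyi-type entropies. Let $\delta(p,q)$ be the infimum of the excess of $p$ over $q$ in all these entropies, ordinary and $\ell$-adic. We prove that a finite-window encoding exists if $\delta(p,q)>0$ and does not exist if $\delta(p,q)<0$ (Theorem \ref{thm:main}). We deduce a formula for the rate of error-free fixed-length simulation (Theorem \ref{thm:rate}). For example, the source $(8,25,27)/60$ can be encoded into fair bits with a finite window. The source $(2,3,3)/8$ cannot, although its R\'enyi entropy of every order exceeds one bit.

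R\'enyi entropies and divergences are known to govern other comparisons of large samples. Yu \& Tan \cite{YT} studied approximate simulation under R\'enyi divergences, Jensen \cite{Jensen} studied majorization, and Mu, Pomatto, Strack \& Tamuz \cite{MPST} studied Blackwell dominance. Those problems allow either an error or randomization, and do not ask for stationarity. Our construction borrows the parsing at markers from Keane \& Smorodinsky \cite{KS}, and the treatment of periodic stretches from Krieger \cite{Krieger} and Boyle \cite{Boyle}. Making up at later stages for the probability not yet generated is an idea familiar from Knuth \& Yao \cite{KY}. The new ingredients are a local-to-global principle for splitting a set of strings into parts of exactly prescribed probabilities, and a telescoping identity by which a bounded part of a phrase cancels the bias of an arbitrarily long part.

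Section II derives the necessary conditions. Section III states the main results and the tools behind them. Section IV works out examples. The proofs are in Section V, and Section VI lists what remains open.

\section{Guessing and Encoding}

Throughout, $\A$ and $\B$ are finite alphabets with at least two letters each, and $p$ and $q$ are pmfs on them with {\em positive rational} values. For $x\in\A^n$ we write $p(x)=\prod_s p(x_s)$, and $p^n$ for this pmf on $\A^n$.

\begin{definition}
We say $q$ is a {\em clustering} of $p$ if there is a map $f:\A\to\B$ with $q(j)=p(f^{-1}(j))$ for all $j$. A {\em finite-window encoding of $p$ onto $q$} is a map $\Phi:\A^{w+1}\to\B$, for some $w\ge0$, such that $Y_t=\Phi(X_{t-w},\ldots,X_t)$ is iid with pmf $q$ when $X$ is iid with pmf $p$.
\end{definition}

A bounded look-ahead gives nothing more, since the output may be delayed. If a finite-window encoding exists, then
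\begin{equation}
\label{eqn:overhead}
q^n \mbox{ is a clustering of } p^{n+w} \mbox{ for every } n.
\end{equation}
Any order of guessing $n+w$ input letters thus gives an order of guessing $n$ output letters that needs no more guesses. By Arikan's theorem, $H_\alpha(p)\ge H_\alpha(q)$ for $0<\alpha<1$. We now enlarge this family of inequalities.

For a prime $\ell$ and a rational $z\neq0$, let $v_\ell(z)$ be the exponent of $\ell$ in $z$, and let $|z|_\ell=\ell^{-v_\ell(z)}$. Recall that $|z+z'|_\ell\le\max\{|z|_\ell,|z'|_\ell\}$.

\begin{definition}
The family $\cH$ consists of the entropies $H_\alpha$ in (\ref{eqn:renyi}) for all $\alpha\in\mathbb{R}$, with $H_1=H$ the Shannon entropy, together with
\begin{equation}
\label{eqn:adic}
H_{\alpha,\ell,t}(p)=\frac{1}{1-\alpha}\ln\sum_i p(i)^\alpha\,|p(i)|_\ell^{\,t},
\qquad \alpha\le0,\quad t\ge0,\quad \ell \mbox{ prime}.
\end{equation}
\end{definition}

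The logarithm in (\ref{eqn:adic}) is the cumulant of the pair $(-\ln p(X_1),\ln|p(X_1)|_\ell)$ at the point $(1-\alpha,t)$. It is therefore the Legendre-Fenchel dual of the joint rate function of the ordinary and the $\ell$-adic information spectra. For a given $p$, all but finitely many primes give back $H_\alpha(p)$. Since $\sum_i p(i)=1$, some letter has $|p(i)|_\ell\ge1$, and so every member of $\cH$ is positive. We write $H_\infty(p)=-\ln\max_i p(i)=\inf_\alpha H_\alpha(p)$.

\begin{proposition}
\label{prop:necessary}
Let $F\in\cH$. If $q^m$ is a clustering of $p^n$, then $mF(q)\le nF(p)$. If there is a finite-window encoding of $p$ onto $q$, then $F(q)\le F(p)$.
\end{proposition}

\begin{IEEEproof}
Clearly $F(p^n)=nF(p)$, so for the first claim we need only show that merging letters does not increase $F$. For $H_\alpha$ this holds because $z^\alpha$ is subadditive on $z>0$ when $\alpha<1$ and superadditive when $\alpha>1$; the case $\alpha=1$ follows by continuity. For (\ref{eqn:adic}), let $z$ be a sum of positive rationals, and let $z'$ be a summand of largest $\ell$-adic absolute value. Then $z\ge z'$ and $|z|_\ell\le|z'|_\ell$, whence $z^\alpha|z|_\ell^t\le (z')^\alpha|z'|_\ell^t$. The second claim follows from (\ref{eqn:overhead}) on letting $n\to\infty$.
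\end{IEEEproof}

\section{Large Deviation Criteria}

Define the {\em margin} of $p$ over $q$ to be
\[
\delta(p,q):=\inf_{F\in\cH}\{F(p)-F(q)\}.
\]
Our main result is a converse to Proposition \ref{prop:necessary}. It is proved in Section \ref{subsec:main}.

\begin{thm}
\label{thm:main}
If $\delta(p,q)>0$, there is a finite-window encoding of $p$ onto $q$. If $\delta(p,q)<0$, there is none.
\end{thm}

Next consider block codes. The {\em exact simulation rate} is
\[
R(p,q):=\sup\{m/n : q^m \mbox{ is a clustering of } p^n,\ m\ge0,\ n\ge1\}.
\]
If a vanishing error in total variation were allowed, the rate would be $H(p)/H(q)$; see Han \cite[Ch. 2]{Han}. Call a prime $\ell$ {\em degenerate} for $p$ if only one letter has $|p(i)|_\ell\ge1$. A uniform pmf has no degenerate prime.

\begin{thm}
\label{thm:rate}
If no prime is degenerate for both $p$ and $q$, and in particular if one of them is uniform, then
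\[
R(p,q)=\inf_{F\in\cH}\frac{F(p)}{F(q)}.
\]
\end{thm}

\subsection{Additional results on partitions of strings}

Let $N$ be the least common denominator of the values of $p$. The {\em weights} of $x\in\A^n$ and $y\in\B^n$ are
\[
a(x)=N^np(x),\qquad b(y)=N^nq(y).
\]
The weight of a set is the sum of the weights of its elements. Fix a most probable letter $j_*$ of $q$, and let $y_*$ be the string $j_*\cdots j_*$ of the length under discussion.

The proof of Theorem \ref{thm:main} rests on three propositions. The first two are proved in Section V.

\begin{proposition}[Packing]
\label{prop:packing}
Let $\delta(p,q)>0$. There is an $\eta>0$ such that, for all large $n$, every $\cX\subseteq\A^n$ admits a map $f:\cX\to\B^n$ with
\[
p(f^{-1}(y))\le\left(2p(\cX)+e^{-\eta n}\right)q(y),\qquad y\in\B^n.
\]
\end{proposition}

An {\em $n$-type} is the empirical pmf of a string of length $n$. Call $\cX\subseteq\A^n$ {\em $\varepsilon$-rich} if it contains at least $e^{n(H(\mu)-\varepsilon)}$ strings of each $n$-type $\mu$ with $H(\mu)\ge\varepsilon$.

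\begin{proposition}[Exact Splitting]
\label{prop:splitting}
Let $\delta(p,q)>0$. Then the $b(j)$ are integers not less than $2$, and there is an $\varepsilon>0$ such that the following holds for all large $n$. Let $\cX\subseteq\A^n$ be $\varepsilon$-rich, and let $m:\B^n\to\mathbb{Z}$ satisfy
\begin{enumerate}
\item $\sum_y m(y)=a(\cX)$;
\item $e^{-\varepsilon n}\le m(y)/b(y)\le e^{\varepsilon n}$ for all $y$;
\item $\gcd(m(y),b(y))\ge e^{-\varepsilon n}b(y)$ for all $y$ that differ from $y_*$ in at least two places.
\end{enumerate}
Then there is a map $f:\cX\to\B^n$ with $a(f^{-1}(y))=m(y)$ for all $y$.
\end{proposition}

The third is Krieger's marker lemma \cite{Krieger}, \cite[Lemma 10.1.8]{LM}.

\begin{proposition}[Marker Lemma]
\label{prop:krieger}
For each $G\ge2$ there is a shift-invariant rule, with a finite window, that selects positions in each $x\in\A^{\mathbb{Z}}$ and has the following properties. Selected positions are at least $G$ apart. If no position at distance less than $G$ from $s$ is selected, then $x_{s-G}\cdots x_{s+G}$ has a period less than $G$.
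\end{proposition}

\section{Examples}

In the examples $q$ is uniform on $M$ letters. For $\alpha\le0$ we have
\[
(1-\alpha)H_{\alpha,\ell,t}(p)\ge-\alpha H_\infty(p)+H_{0,\ell,t}(p),
\]
with equality when $p$ is replaced by $q$. Hence only $H_\infty$ and the $H_{0,\ell,t}$ matter, and
\begin{eqnarray}
\label{eqn:uniformMargin}
\delta(p,q)&=&\min\Big\{H_\infty(p)-\ln M,\ \inf_{\ell,t}\ \ln\frac1M\sum_i|Mp(i)|_\ell^{\,t}\Big\},\\
\label{eqn:uniformRate}
R(p,q)&=&\min\Big\{\frac{H_\infty(p)}{\ln M},\ \inf_{\ell,t}\ \frac{\ln\sum_i|p(i)|_\ell^{\,t}}{\ln M+t\,v_\ell(M)\ln\ell}\Big\}.
\end{eqnarray}
Both formulas hold for every rational $p$.

\begin{example}[Guessing exponents do not suffice]
Let $p=(2,3,3)/8$ and $M=2$. Every R\'enyi entropy of $p$ is at least $\ln(8/3)>\ln2$. But $\sum_i|p(i)|_3^t\to1$ as $t\to\infty$, so $\delta(p,q)<0$ and $R(p,q)=0$. Indeed, only one string of each length has a weight prime to $3$, whereas each of two complementary events of probability $1/2$ would need such a string.
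\end{example}

\begin{example}[Fair bits from three letters]
Let $p=(8,25,27)/60$ and $M=2$. No merging of letters gives $q$. For $\ell\in\{2,3,5\}$ and $z=\ell^{-t}$, the sum in (\ref{eqn:uniformMargin}) is at least $(2+z^3)/z\ge3$. For the other primes it equals $3$. Thus $\delta(p,q)=\ln(10/9)>0$, and a finite-window encoding onto fair bits exists.
\end{example}

\begin{example}[Numerators with few common factors]
Suppose that each prime is coprime to more than $M$ of the numerators $a(i)$. If $M$ divides $N$, the sums in (\ref{eqn:uniformMargin}) are at least $M+1$. If it does not, one of them tends to zero as $t\to\infty$. So a finite-window encoding exists if $M\mid N$ and $\max_ip(i)<1/M$, and only if $M\mid N$ and $\max_ip(i)\le1/M$. For $M=2$ the case of equality is a clustering. In particular, a source with at least four letters and pairwise coprime numerators can be encoded onto fair bits {\em if and only if} $N$ is even and $\max_ip(i)\le1/2$.
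\end{example}

\begin{example}[A rate set by a prime]
Let $p$ have three letters of probability $1/48$ and nine of probability $5/48$, and let $M=2$. Every R\'enyi entropy of $p$ exceeds $3.2$ bits. In (\ref{eqn:uniformRate}), the prime $5$ contributes $\inf_t\log_2(3+9\cdot5^{-t})$, and every other prime contributes at least $\log_212$. Exactly fair bits can therefore be extracted at all rates below $\log_23$ bits per letter, and at no rate above it.
\end{example}

\section{Proofs}

Until the last subsection we assume $\delta:=\delta(p,q)>0$, and we put $h=H(p)$. Note that $h\ge H(q)+\delta$. For a pmf $\mu$ on $\A$, let $D(\mu)$ be its Kullback-Leibler divergence from $p$, and let
\[
I(\mu)=-\sum_i\mu(i)\ln p(i)=H(\mu)+D(\mu),\qquad V_\ell(\mu)=\sum_i\mu(i)\,v_\ell(a(i)).
\]
For a pmf $\nu$ on $\B$ the same symbols refer to $q$ and $b$.

We use the standard estimates on types \cite[Ch. 2]{CK}. There are $\poly(n)$ types. A string of type $\mu$ has probability $e^{-nI(\mu)}$, and the number of such strings lies between $e^{nH(\mu)}/\poly(n)$ and $e^{nH(\mu)}$. In the first three subsections, the terms $\poly(n)$, $O(\cdot)$ and $o(1)$ depend only on $p$ and $q$, and $n$ is large.

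\subsection{Consequences of a positive margin}

Call an output type $\nu$, and the strings of that type, {\em small} if $I(\nu)\ge h-\delta/2$, and {\em large} otherwise. Call an input type $\mu$ {\em heavy} if $I(\mu)\le h-\delta/8$, and {\em light} otherwise.

\begin{lemma}
\label{lem:margin}
The following hold.
\begin{enumerate}
\item[(a)] The $b(j)$ are integers not less than $2$. Each prime is coprime to at least two of the $a(i)$. Also $H_\infty(p)\ge H_\infty(q)+\delta$.
\item[(b)] For each pmf $\nu$ on $\B$ and each prime $\ell$, there is a pmf $\mu$ on $\A$ with
\[
H(\mu)\ge H(\nu)+\delta,\qquad I(\mu)\ge I(\nu)+\delta,\qquad V_\ell(\mu)\le V_\ell(\nu).
\]
\item[(c)] There is a $\gamma>0$ such that, for all large $n$, each small $n$-type $\nu$ has a {\em partner} $n$-type $\mu$ on $\A$ with
\[
I(\mu)\ge I(\nu)+\delta/2,\qquad D(\mu)\le D(\nu)-\gamma,
\]
and each heavy $n$-type $\mu$ has a partner $n$-type $\nu$ on $\B$, necessarily large, with
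\[
I(\nu)\le I(\mu)-\delta/2,\qquad D(\nu)\le D(\mu)-\gamma.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The integers $a(i)$ have sum $N$ and greatest common divisor $1$. Taking $\alpha=0$ and $t\to\infty$ in (\ref{eqn:adic}) gives $\max_j|b(j)|_\ell\le\max_i|a(i)|_\ell=1$ for every $\ell$, so the $b(j)$ are integers. Letting $\alpha\to-\infty$ in (\ref{eqn:renyi}) gives $\min_jb(j)>\min_ia(i)\ge1$. Letting $\alpha\to\infty$ gives the last claim.

If $\ell\mid N$, there cannot be exactly one $a(i)$ prime to $\ell$, so there are at least two. If $\ell\nmid N$, some $b(j)$ is prime to $\ell$. Taking $\alpha=0$ and $t\to\infty$ then shows that at least $e^\delta>1$ of the $a(i)$ are prime to $\ell$.

(b) We use the following form of the minimax theorem. Consider finitely many continuous concave functions on a compact convex set. If each nonnegative combination of them has a nonnegative maximum, then they are all nonnegative at some common point. By scaling and continuity, it suffices to test combinations whose first coefficient is $1$. Now for $s,t\ge0$,
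\[
\max_\mu\{H(\mu)+sI(\mu)-t(\ln\ell)V_\ell(\mu)\}=(1+s)H_{-s,\ell,t}(p)+t\ln|N|_\ell .
\]
This exceeds the corresponding maximum for $q$ by at least $(1+s)\delta$. Apply the minimax theorem to the functions $H(\mu)-H(\nu)-\delta$, $I(\mu)-I(\nu)-\delta$ and $V_\ell(\nu)-V_\ell(\mu)$ of $\mu$.

(c) For real $s$ we have $\max_\mu\{sI(\mu)-D(\mu)\}=sH_{1-s}(p)$, and likewise for $q$. Argue as in (b). The range $s\ge0$ gives, for each $\nu$, a $\mu$ with $D(\mu)\le D(\nu)$ and $I(\mu)\ge I(\nu)+\delta$. The range $s\le0$ gives, for each $\mu$, a $\nu$ with $D(\nu)\le D(\mu)$ and $I(\nu)\le I(\mu)-\delta$.

Since $I(q)\le h-\delta$ and $I(p)=h$, the divergences of small types and of heavy types are bounded below by some $d_0>0$. Mix the $\mu$ just found with $p$, or the $\nu$ just found with $q$, giving $p$ or $q$ a fixed share $\theta>0$ so small that $I$ changes by at most $\delta/4$. By convexity, the inequality between the divergences now holds with a gap of $\theta d_0$. Round to an $n$-type and take $\gamma=\theta d_0/2$.
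\end{IEEEproof}

From now on, $\eta:=\min\{\gamma,\delta,\ln2\}/10$.

\subsection{Proof of Proposition \ref{prop:packing}}

Suppose some objects have probability at most $s$ each and at most $S$ in total. They can be {\em spread} over a nonempty set $\mathcal{Y}\subseteq\B^n$ so that each $y\in\mathcal{Y}$ receives at most
\begin{equation}
\label{eqn:spread}
s+S\,q(y)/q(\mathcal{Y}).
\end{equation}
To do so, serve the strings $y$ in turn, moving on as soon as the share $Sq(y)/q(\mathcal{Y})$ is reached.

Spread the strings of $\cX$ of each heavy type over the strings of its partner type. By Lemma \ref{lem:margin}(c), a string $y$ receives at most $(e^{-n\delta/2}+\poly(n)e^{-n\gamma})q(y)$ from each heavy type. Spread the light strings of $\cX$ over the set of large strings, which has probability at least $1/2$ by the law of large numbers. This adds at most $(e^{-3n\delta/8}+2p(\cX))q(y)$. Summing the contributions proves the proposition.

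\subsection{Proof of Proposition \ref{prop:splitting}}

Write $W_\mu$ for the weight of an input string of type $\mu$. Two $n$-types are {\em adjacent} if changing one letter of a string takes one to the other. We need two observations.

{\em Paths.} Any $n$-type $\kappa$ can be joined to any other $n$-type $\tau$ by a path of adjacent types that stays within $O(1/n)$ of the segment between them, and along which the $L_1$ distance to $\tau$ strictly decreases. Indeed, let $d=n(\tau-\kappa)$. Give the time $s/|d(i)|$ to the $s$th of the $|d(i)|$ units to be added to, or removed from, letter $i$. Sort the additions and the removals separately by time, and perform one of each at every step. After a fraction $\theta$ of the steps, the count of $i$ has changed by $\theta d(i)+O(1)$. Since $H$ is concave and $I$ is affine, every $\mu$ on the path satisfies
\begin{equation}
\label{eqn:path}
H(\mu)\ge\min\{H(\kappa),H(\tau)\}-o(1),\qquad I(\mu)\ge\min\{I(\kappa),I(\tau)\}-o(1).
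\end{equation}

{\em Carries.} Let $T$ be a connected set of $n$-types, let $\mu_0\in T$, and let $z$ be an integer divisible by $\gcd\{W_\mu:\mu\in T\}$. Then there are integers $0\le c_\mu<N$ with
\begin{equation}
\label{eqn:carry}
\sum_{\mu\in T\setminus\{\mu_0\}}c_\mu W_\mu\equiv z \pmod{W_{\mu_0}}.
\end{equation}
To see this, write $z$ as an integer combination of the $W_\mu$, and take a spanning tree of $T$ rooted at $\mu_0$. If $\mu'$ is the parent of $\mu$, then $a(i)W_\mu=a(i')W_{\mu'}$ for some letters $i,i'$. Working from the leaves to the root, reduce the coefficient of each $\mu$ modulo $a(i)$ and carry the rest to its parent. We call a collection with $c_\mu$ strings of each type $\mu\in T\setminus\{\mu_0\}$ a {\em correction}. It has at most $\poly(n)$ strings.

Now regard each $y\in\B^n$ as a bin of capacity $m(y)$. We must fill all the bins exactly, using every string of $\cX$. Let $\tau$ be an $n$-type within $O(1/n)$ of $p$. We take $\varepsilon\le\eta/4$, subject to one further restriction in Step 1.

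Strings used in corrections, or to fill small bins, will be called {\em borrowed}. We shall see that each of Steps 1 and 2 borrows at most
\begin{equation}
\label{eqn:borrow}
e^{n(H(\mu)-\eta/2)}
\end{equation}
strings of each type $\mu$, and hence none if $H(\mu)<\eta/2$. As $\cX$ is $\varepsilon$-rich, this is an exponentially small fraction of its strings of that type. So the required strings are available.

{\em Step 1: Fix the residues and fill the small bins.} Let $y\ne y_*$ have type $\nu$. Let $\mu_0$ be the partner of $\nu$ if $y$ is small, and let $\mu_0=\tau$ if $y$ is large. Since $H=I-D$, in both cases $\mu=\mu_0$ satisfies
\begin{equation}
\label{eqn:ahead}
H(\mu)\ge H(\nu)+\delta/2-o(1),\qquad I(\mu)\ge I(\nu)+\delta/2-o(1).
\end{equation}

Suppose first that $y$ differs from $y_*$ in at least two places. By condition 3),
\[
v_\ell(m(y))\ge\max\{0,\ nV_\ell(\nu)-2\varepsilon n\}.
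\]
For each prime $\ell$ dividing $\prod_ia(i)$, round the pmf in Lemma \ref{lem:margin}(b) to an $n$-type. In a string of that type, replace letters of weight divisible by $\ell$ with a letter of weight prime to $\ell$, until none is left or $\lceil3\varepsilon n\rceil$ have been replaced. The resulting type $\mu_\ell$ has $v_\ell(W_{\mu_\ell})\le v_\ell(m(y))$. By uniform continuity, we may choose $\varepsilon$, depending only on $p$ and $q$, so small that $\mu_\ell$ satisfies (\ref{eqn:ahead}).

Let $T$ consist of $\mu_0$ and the paths from the $\mu_\ell$ to $\mu_0$. By (\ref{eqn:path}), all its members satisfy (\ref{eqn:ahead}). The greatest common divisor of their weights divides $m(y)$, as one sees prime by prime. Put a correction for $z=m(y)$ into bin $y$. Its weight is at most $e^{-n\delta/3}b(y)\le m(y)/4$. A given type $\mu$ is used only by bins with $H(\nu)\le H(\mu)-\delta/3$, so at most $\poly(n)e^{n(H(\mu)-\delta/3)}$ of its strings are used in this way.

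Suppose next that $y$ is one of the $O(n)$ strings that differ from $y_*$ in one place. Then $I(\nu)=H_\infty(q)+o(1)$, so $y$ is large. Proceed as before, but with $\mu_\ell$ supported on, and nearly uniform over, two letters of weight prime to $\ell$. Every type $\mu$ in $T$ then has $H(\mu)\ge\min\{\ln2,h\}-o(1)\ge9\eta$ and $I(\mu)\ge H_\infty(p)\ge I(\nu)+\delta-o(1)$. The correction again has weight at most $m(y)/4$, and these bins borrow only $\poly(n)$ strings.

The remaining capacity of every bin $y\neq y_*$ is now a multiple of its $W_{\mu_0}$. Fill each small bin completely with strings of its type $\mu_0$. For the bins of type $\nu$, the number of strings required is at most
\[
e^{n(\varepsilon-D(\nu)+I(\mu_0))}\le e^{n(H(\mu_0)-\gamma+\varepsilon)}.
\]
Thus (\ref{eqn:borrow}) holds for this step.

{\em Step 2: Form packets.} Treat the types $\kappa\ne\tau$ in order of nonincreasing $L_1$ distance from $\tau$. Put
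\[
J=\min\{I(\kappa),h\},\qquad C_\kappa=\left\lceil e^{n(\eta+I(\kappa)-J)}\right\rceil .
\]
As long as at least $C_\kappa+N$ unused strings of type $\kappa$ remain, take $C_\kappa$ of them as a {\em core}. Add a correction for $z=-C_\kappa W_\kappa$, with $T$ the path from $\kappa$ to $\mu_0=\tau$. The result is a {\em packet}, whose weight is a multiple of $W_\tau$.

The types on this path other than $\kappa$ have not yet been treated. Since $H(\kappa)\le I(\kappa)$, the number of packets formed from $\kappa$ is at most
\[
e^{nH(\kappa)}/C_\kappa\le e^{n(\min\{H(\kappa),h\}-\eta)}.
\]
Together with (\ref{eqn:path}), this gives (\ref{eqn:borrow}) for this step.

A core has probability between $e^{n(\eta-J)}$ and $2e^{n(\eta-J)}$. By (\ref{eqn:path}), its correction has probability at most $e^{-n(J-o(1))}$, which is less than that of the core. The strings of type $\kappa$ left over at the end have total probability at most $(N+2)e^{n(\eta-J)}$. Put them into bin $y_*$. Since $J\ge H_\infty(p)\ge H_\infty(q)+\delta$, the leftovers of all types occupy at most a quarter of that bin.

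The objects still to be placed are the packets and at least half of the strings of $\cX$ of type $\tau$. Their weights are multiples of $W_\tau$, and so are the remaining capacities of all bins other than $y_*$. By condition 1), the total remaining capacity equals the total weight of these objects. Hence the remaining capacity of $y_*$ is a multiple of $W_\tau$ too.

{\em Step 3: Place the packets.} If $\kappa$ is heavy, its packets have probability at most $4e^{n(\eta-I(\kappa))}$ each and at most $2e^{-nD(\kappa)}$ in total. Spread them over the bins of the partner type of $\kappa$, which are large. By (\ref{eqn:spread}), the weight that bin $y$ receives from all heavy types is at most
\[
\poly(n)\left(e^{n(\eta-\delta/2)}+e^{-n\gamma}\right)b(y)\le m(y)/4.
\]
No bin overflows.

The other packets have probability at most $4e^{n(\eta-h+\delta/8)}$ each. Place them one at a time into any bin with room. There are at most $e^{n(h-\delta/2)}$ large bins, and the small bins are full. If some packet found no room, the total remaining capacity would be at most $4N^ne^{n(\eta-3\delta/8)}$. This is impossible, because the unplaced strings of type $\tau$ alone have weight at least $N^ne^{-n(\varepsilon+o(1))}$.

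Only strings of type $\tau$ are now left. The remaining capacities are nonnegative multiples of $W_\tau$ with the right sum, so these strings fill them exactly. This proves the proposition.

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:main}

The second assertion is contained in Proposition \ref{prop:necessary}. For the first, we cut the input into phrases and replace each phrase with an output string of the same length. Let $\varepsilon\le\eta/4$ be as in Proposition \ref{prop:splitting}, and put $\xi=\varepsilon/(2\ln N)$. We shall choose large integers $k,w,K,n_2,L$, in that order. We write $y^n$ for the first $n$ letters of $y$, and $\mathbb{E}$ for the mean of a function of output letters under the iid law $q$.

{\em Step 1: Phrases.} A {\em marker} is a string of the form $i\cdots i\,j\,i$, with $i\ne j$, whose initial run has length $k$. Two occurrences of markers overlap in at most one letter. Call a string {\em clean} if it contains no marker. For a clean string $\sigma$, let $\pi_n(\sigma)$ be the probability of the set of $x\in\A^n$ for which $\sigma x$ is clean. It decays exponentially in $n$. Let $\cP_n(\sigma)$ be the set of $x\in\A^n$ for which the first marker in $\sigma x$ ends at the last letter. Its probability is
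\[
\lambda_n(\sigma)=\pi_{n-1}(\sigma)-\pi_n(\sigma).
\]
Cut the input after every marker. If the letter just before a cut is $c$, then the {\em phrase} between this cut and the next belongs to $\cP_n(c)$ for some $n>k$.

Given a clean $\sigma$ and letters $i\ne j$, one of $\sigma\,iijj$ and $\sigma\,jjii$ is clean, because at most one letter completes a marker when appended to $\sigma$. Call the appended string a {\em reset}. However the string is continued, no marker can begin before the third letter of the reset.

We claim that, if $k$ is large, then for all clean $\sigma$ and all $n\ge n_1:=k^2$,
\begin{equation}
\label{eqn:rich}
\cP_n(\sigma)\mbox{ is $(\xi/10)$-rich},\qquad \lambda_n(\sigma)\ge e^{-\xi n/5}.
\end{equation}
A type $\mu$ with $H(\mu)\ge\xi/10$ has two letters $i,j$ whose frequencies are bounded below by a positive constant. Form strings of length $n$ from a reset, then free blocks of fixed lengths at most $k-4$, each followed by $ij$, and finally the marker $i\cdots i\,j\,i$. From the third letter of the reset up to the final marker, all runs are shorter than $k$. So these strings lie in $\cP_n(\sigma)$. Only $O(n/k)$ letters need be fixed, and each is $i$ or $j$. Counting the arrangements of the free letters that give type $\mu$ proves the first claim for large $k$. The second follows from the first, applied to a type near $p$.

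{\em Step 2: A criterion for exactness.} Suppose that for each letter $c$ we have a length-preserving map $f_c$ from $\bigcup_n\cP_n(c)$ to output strings. Replace each phrase with its image under $f_c$, where $c$ is the preceding input letter. Put $m_c(y)=a(f_c^{-1}(y))$. Suppose further that for each $c$ there is a function $U$ on output strings, equal to $1$ on the empty string, such that
\begin{equation}
\label{eqn:telescope}
m_c(yj)=U(y)\,b(j)-U(yj),\qquad \lim_{n\to\infty}\max_{y\in\B^n}\frac{|U(y)|}{b(y)}=0 .
\end{equation}
We claim that the output $Y$ is then iid with pmf $q$.

Let $s_c=m_c/b$. By (\ref{eqn:telescope}), $\sum_{n\ge1}s_c(\omega^n)=1$ for every $\omega\in\B^{\mathbb{N}}$. Start just after a cut, with preceding letter $c$ and with iid input. The first phrase has image $y$ with probability $q(y)s_c(y)$. By induction on $r$, simultaneously for all $c$, the probability that the output begins with $y\in\B^r$ is
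\[
q(y)\sum_{n<r}s_c(y^n)+q(y)\,\mathbb{E}\Big[\sum_{n\ge r}s_c(\omega^n)\ \Big|\ \omega^r=y\Big]=q(y).
\]
The time $T$ of the first cut after time $0$ is a finite stopping time. Hence, given $T$, the output after $T$ is iid with pmf $q$. The law of $(Y_{t+1},\ldots,Y_{t+r})$ is therefore within $\Pr\{T>t\}$ of $q^r$ in total variation. Since $Y$ is stationary, letting $t\to\infty$ proves the claim.

It remains to arrange (\ref{eqn:telescope}) with maps that can be evaluated in a bounded window.

{\em Step 3: Rounding.} Let $u$ be a real function on $\B^n$ for which $\sum_yb(y)u(y)=N^n\mathbb{E}u$ is an integer. Put $r=\lfloor\xi n\rfloor$. There is an integer-valued function $[u]$ on $\B^n$ such that
\begin{equation}
\label{eqn:round}
\sum_y[u](y)=N^n\mathbb{E}u,\qquad \Big|\frac{[u](y)}{b(y)}-u(y)\Big|\le2^{-r},
\end{equation}
and such that $b(y_{r+1}\cdots y_n)$ divides $[u](y)$ for all $y\ne y_*$. To construct it, go through the strings $y\ne y_*$ and round $b(y)u(y)$ to a neighboring multiple of $b(y_{r+1}\cdots y_n)$, in the direction opposite to the accumulated error. That error never exceeds $b(j_*)^{n-r}$ in magnitude, and at the end we charge it to $y_*$. The bound in (\ref{eqn:round}) holds because every $b(j)\ge2$.

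Call $m:\B^n\to\mathbb{Z}$ {\em admissible for $\sigma$} if
\begin{itemize}
\item $\sum_ym(y)=N^n\lambda_n(\sigma)$;
\item $\lambda_n(\sigma)/4\le m(y)/b(y)\le3$ for all $y$;
\item for some $r'\le2\xi n$, the integer $b(y_{r'+1}\cdots y_n)$ divides $m(y)$ whenever $y$ differs from $y_*$ in at least two places.
\end{itemize}
Note that $b(y^{r'})\le N^{2\xi n}=e^{\varepsilon n}$. Thus, for large $k$ and all $n\ge n_1$, (\ref{eqn:rich}) and Proposition \ref{prop:splitting} show that every admissible $m$ is {\em realized} by a map $f:\cP_n(\sigma)\to\B^n$, in the sense that $a(f^{-1}(y))=m(y)$ for all $y$.

We now fix $k$. We take it so large that, in addition, Proposition \ref{prop:packing} applies to all $n>k$, and
\begin{equation}
\label{eqn:k}
\sum_{k<n\le n_1}\left(2\lambda_n(c)+e^{-\eta n}\right)\le\frac12,\qquad
2\cdot2^{-\lfloor\xi(n-1)\rfloor}\le\frac{e^{-\xi n/5}}{12}\quad(n>n_1).
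\end{equation}
The first requirement can be met because $\lambda_n(c)\le|\A|\,e^{-(k-1)H_\infty(p)}$.

{\em Step 4: An approximate code for clean stretches.} We construct $w\ge k+2$ and a map $\phi:\A^{w+1}\to\B$ such that, for some $C,\vartheta>0$ and all $n$ and $y\in\B^n$,
\begin{equation}
\label{eqn:background}
p\{x\in\A^{n+w}: x\mbox{ is clean},\ \phi(x)=y\}\le Ce^{-\vartheta n}q(y).
\end{equation}
Here $\phi(x)$ denotes the result of sliding $\phi$ along $x$.

The probability that a string is clean decays exponentially in its length. So Proposition \ref{prop:packing} gives $\vartheta\in(0,\delta/4)$ and, for all large $n$, maps $\phi_n:\A^n\to\B^n$ under which the clean preimages of each $y$ have total probability at most $e^{-2\vartheta n}q(y)$. Apply Proposition \ref{prop:krieger}, with $G$ so large that $\phi_n$ is available for all $n\ge G$ and $(G+1)^{1/G}\le e^{\vartheta}$. Divide $\mathbb{Z}$ into {\em segments} by starting a new one at each selected position.

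If a string of length $2G+1$ has a period less than $G$, its last letter is determined by the others. Indeed, if $d,d'<G$ are periods of $x_{s-2G}\cdots x_{s-1}$, then $x_{s-d}=x_{s-d-d'}=x_{s-d'}$. Hence at most $|\A|^{2G}$ strings of any given length $n$ can occur within a segment. Since $H_\infty(p)\ge H_\infty(q)+\delta$, there is a $G'$ such that their total probability is at most $e^{-2\vartheta n}q(j_*)^n$ for all $n>G'$.

Encode each segment of length $n\le G'$ by $\phi_n$, and write $j_*$ at all other positions. This rule has a finite window. After a delay, and an enlargement of the window if necessary, it is our $\phi$.

To verify (\ref{eqn:background}), consider the $n$ positions that are being encoded into $y$. The selected positions among them form one of at most $(G+1)^{\lceil n/G\rceil}\le(G+1)e^{\vartheta n}$ patterns. Each pattern divides the $n$ positions into pieces. Consider a piece of length $n'$ whose required output is $y'$. If the piece is a whole segment, or if $n'>G'$, then its input is confined to a set of probability at most $e^{-2\vartheta n'}q(y')$. At most two pieces, at the ends, are of neither kind. They have length at most $G'$, so they satisfy the same bound up to a constant factor. Inputs on different pieces are independent. Multiplying over the pieces and summing over the patterns gives (\ref{eqn:background}).

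{\em Step 5: Long phrases.} Let $\mathbb{S}$ be the set of clean strings of length $w$. For $j\in\B$, define an integer matrix $M_j$ indexed by $\mathbb{S}$ as follows. Put $M_j(\sigma,\sigma')=a(i)$ if there is a letter $i$ such that $\sigma i$ is clean, ends in $\sigma'$, and has $\phi(\sigma i)=j$. All other entries are zero. For $y\in\B^n$, put
\[
Q_y=M_{y_1}\cdots M_{y_n}/b(y),\qquad Q=\sum_jq(j)Q_j=N^{-1}\sum_jM_j .
\]
By (\ref{eqn:background}), the row sums of $Q_y$ are at most $C'e^{-\vartheta n}$ for a constant $C'$. Regard $\pi_n$ and $\lambda_n$ as column vectors indexed by $\mathbb{S}$. Then $\pi_n=Q^n\mathbf{1}$ and $\lambda_{n+1}=Q^n\lambda_1$, and $Q$ has spectral radius less than $1$.

The matrix $Q$ is primitive. One passes from any $\sigma$ to any $\sigma'$ by appending a reset, then a letter different from the first letter of $\sigma'$, and then $\sigma'$; and a constant string gives a loop. Hence some power $Q^{r_0}$ is positive. There is then a $C''$ such that, for every nonzero vector $z\ge0$, the entries of $Q^{r_0}z$ are within a factor $C''$ of one another. Fix $K$ with $C'C''e^{-\vartheta K}\le1/2$.

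For $L\ge\max\{K,r_0\}$, define the vectors
\[
d=\sum_{s\ge0}Q^{sK}\lambda_{L+1},\qquad \psi(z)=\sum_{s=0}^{K-1}Q_{z^s}\,d\quad(z\in\B^L),
\]
where $Q_{z^0}$ is the identity. Then $\lambda_{L+1}\le d\le\pi_L$ and
\[
\mathbb{E}\psi=\sum_{s\ge0}Q^s\lambda_{L+1}=\pi_L .
\]
The function $\psi$ depends only on the first $K$ letters, and it tends to zero uniformly as $L\to\infty$. The entries of $d$ are within a factor $C''$ of one another. For $z\in\B^{L+1}$, the sums therefore telescope to give
\begin{equation}
\label{eqn:cancel}
\frac d2\ \le\ \psi(z_1\cdots z_L)-Q_{z_1}\psi(z_2\cdots z_{L+1})\ =\ d-Q_{z^K}\,d\ \le\ d .
\end{equation}

Let $\Psi=[\psi]$, with each coordinate rounded as in Step 3, and define the integer vectors
\begin{equation}
\label{eqn:tail}
\Gamma(z)=\Psi(z_1\cdots z_L)\,b(z_{L+1})-M_{z_1}\Psi(z_2\cdots z_{L+1}),\qquad z\in\B^{L+1}.
\end{equation}
For large $L$, each coordinate $\Gamma_\sigma$ is admissible for $\sigma$. Indeed,
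\[
\sum_z\Gamma(z)=N^{L+1}(\pi_L-Q\pi_L)=N^{L+1}\lambda_{L+1}.
\]
The ratio $\Gamma(z)/b(z)$ differs from the middle expression in (\ref{eqn:cancel}) by $O(2^{-\xi L})$, which is negligible beside $\lambda_{L+1}$ by (\ref{eqn:rich}). Divisibility holds with $r'=\lfloor\xi L\rfloor+1$. Let $F_\sigma:\cP_{L+1}(\sigma)\to\B^{L+1}$ realize $\Gamma_\sigma$.

Put $n_3=w+L$. A phrase of length greater than $n_3$ consists of a {\em head} of length at least $w$ and a {\em tail} of length $L+1$. The possible heads are the strings $x$ of length at least $w$ for which $cx$ is clean. The possible tails are the members of $\cP_{L+1}(\sigma)$, where $\sigma$ is the last $w$ letters of the head. Define $f_c$ on such a phrase by writing $j_*$ in the first $w$ places, writing $\phi(x_{s-w}\cdots x_s)$ in every other place $s$ of the head, and applying $F_\sigma$ to the tail.

Let $v(y)$ be the row vector whose entry at $\sigma$ is the weight of the heads that end in $\sigma$ and produce $y$. Then $v(yj)=v(y)M_j$, and $m_c(yz)=v(y)\Gamma(z)$ for $z\in\B^{L+1}$. On strings of length at least $n_3$, define
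\begin{equation}
\label{eqn:Ulong}
U(yz)=v(y)\Psi(z),\qquad z\in\B^L .
\end{equation}
By (\ref{eqn:tail}), the identity in (\ref{eqn:telescope}) holds whenever $yj$ is longer than $n_3$. The limit in (\ref{eqn:telescope}) holds because the row sums of $Q_y$ decay exponentially.

{\em Step 6: The other phrases.} Fix $c$, and now write $\pi_n,\lambda_n$ for the numbers $\pi_n(c),\lambda_n(c)$. On phrases of length at most $n_1$, define $f_c$ by Proposition \ref{prop:packing}. On strings of length at most $n_1$, define $U$ recursively by the identity in (\ref{eqn:telescope}). Let $g_0=U/b$ on $\B^{n_1}$. By (\ref{eqn:k}),
\[
1/2\le g_0\le1,\qquad \mathbb{E}g_0=\pi_{n_1}.
\]
We regard $g_0$ also as a function of longer strings, through their first $n_1$ letters. Then $b(y)g_0(y)$ is an integer multiple of $b(y_{n_1+1}\cdots y_n)$ for $y\in\B^n$.

We have to join these values of $U$ to those in (\ref{eqn:Ulong}). For $y\in\B^w$ and $z\in\B^L$, put
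\[
g(yz)=v(y)\psi(z)/b(y).
\]
This function depends only on the first $w+K$ letters, has mean $\pi_{n_3}$, and tends to zero uniformly as $L\to\infty$. Fix $n_2\ge\max\{w+K,\ n_1/\xi\}$, and let $L>n_2$. For $n_1\le n\le n_3$, define a function on $\B^n$ by
\[
u_n=\frac{\pi_n}{\pi_{n_1}}\,g_0+1\{n\ge n_2\}\Big(g-\frac{\pi_{n_3}}{\pi_{n_1}}\,g_0\Big).
\]
Then $\mathbb{E}u_n=\pi_n$, $u_{n_1}=g_0$ and $u_{n_3}=g$. For large $L$, the term in parentheses is at most $\lambda_{n_2}/6$ in magnitude. Hence
\begin{equation}
\label{eqn:steps}
\lambda_n/3\le u_{n-1}(y^{n-1})-u_n(y)\le2,\qquad y\in\B^n,\quad n_1<n\le n_3 .
\end{equation}
On $\B^n$, define
\[
U=\begin{cases}
[u_n-g_0]+b\,g_0, & n_1<n<n_2,\\
[u_n], & n_2\le n<n_3 .
\end{cases}
\]

For $n_1<n\le n_3$, we claim that $m(yj):=U(y)b(j)-U(yj)$ is admissible for $c$ on $\B^n$.
\begin{itemize}
\item The sum of $U$ over $\B^n$ is $N^n\pi_n$ for $n_1\le n\le n_3$. So the sum of $m$ is $N^n\lambda_n$.
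\item On $\B^n$, the ratio $U/b$ is within $2^{-\lfloor\xi n\rfloor}$ of $u_n$ if $n<n_3$, and within $N^w2^{-\lfloor\xi L\rfloor}$ of it if $n=n_3$. The bounds on $m/b$ follow from (\ref{eqn:rich}), (\ref{eqn:k}) and (\ref{eqn:steps}), once $L$ is large.
\item For $n<n_2$, the terms $bg_0$ cancel in $m$, and divisibility holds with $r'=\lfloor\xi n\rfloor$. For $n=n_2$ such a term survives, but the same $r'$ serves because $n_1\le\xi n_2$. It also serves for $n_2<n<n_3$. For $n=n_3$, recall that $v$ vanishes on $\B^w$ except at $y_*$. We may then take $r'=w+\lfloor\xi L\rfloor$, which for large $L$ lies between $\lfloor\xi n_3\rfloor$ and $2\xi n_3$.
\end{itemize}
Fix $L$ large enough for all the requirements above and for every $c$. On $\cP_n(c)$, $n_1<n\le n_3$, let $f_c$ be a map that realizes $m$. Now (\ref{eqn:telescope}) holds for all lengths, and by Step 2 the output is iid with pmf $q$.

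{\em Step 7: The window is finite.} The input within distance $n_3+k+2$ of a position reveals whether its phrase has length at most $n_3$. If so, it reveals that phrase and the preceding letter. If not, it reveals whether the position lies in the tail, in the first $w$ places, or elsewhere in the head. In each case it contains all the letters on which the output at that position depends. Delaying the output gives a finite-window encoding of $p$ onto $q$, and the theorem is proved.

\subsection{Proof of Theorem \ref{thm:rate}}

Let $R^*$ denote the infimum in the statement. Proposition \ref{prop:necessary} gives $R(p,q)\le R^*$, so we may assume $R^*>0$.

Suppose a prime $\ell$ were degenerate for $p$. The one letter with $|p(i)|_\ell\ge1$ has $|p(i)|_\ell=1$, so $H_{0,\ell,t}(p)\to0$ as $t\to\infty$. By hypothesis $\ell$ is not degenerate for $q$, so $H_{0,\ell,t}(q)\ge\ln2$. This would give $R^*=0$.

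Hence, for every $\ell$, at least two letters have $|p(i)|_\ell\ge1$. It follows that $(1-\alpha)H_{\alpha,\ell,t}(p)\ge\ln2-\alpha H_\infty(p)$, and so
\[
F(p)\ge c_0:=\min\{\ln2,H_\infty(p)\}>0\qquad\mbox{for all }F\in\cH.
\]
If $0<m/n<R^*$, then $nF(p)-mF(q)\ge(n-m/R^*)c_0$ for all $F\in\cH$. Thus $\delta(p^n,q^m)>0$. By Theorem \ref{thm:main} and (\ref{eqn:overhead}), there is a $w$ such that $q^{ms}$ is a clustering of $p^{n(s+w)}$ for every $s$. Letting $s\to\infty$ gives $R(p,q)\ge m/n$, which completes the proof.

\section{Conclusion}

We saw that guessing exponents are one part of a family of quantities that no finite-window encoding can increase. For rational memoryless sources, the family consists of scaled cumulants of the ordinary and $\ell$-adic information spectra. A positive margin in this family guarantees an exact encoding, and the same family gives the rate of error-free fixed-length simulation.

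Several questions remain. Theorem \ref{thm:main} does not decide the case $\delta(p,q)=0$, and Theorem \ref{thm:rate} omits pairs with a common degenerate prime. Our proof gives no useful bound on the window. For irrational probabilities, the other absolute values of the field they generate give further necessary conditions, and we do not know whether these are sufficient. It would also be valuable to have a criterion for Markov and unifilar inputs, in terms of the Perron-Frobenius eigenvalues that give their guessing exponents.

\end{document}
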